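\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\newtheorem{ntn}[thm]{Notation}
\newtheorem{num}[thm]{}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Bb}{\mathcal B}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Ff}{\mathcal F}
\newcommand{\Yy}{\mathcal Y}
\newcommand{\F}{\mathbb F}
\newcommand{\vp}{\varphi}
\newcommand{\ov}{\overline}

\begin{document}

\title[Automatic saturation of parabolic families]{Automatic saturation of fusion systems with parabolic families}
\author{Claude}
\date{Autonomous unpublished manuscript}

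\begin{abstract}
Let $\Ff$ be a fusion system with a parabolic family and with $O_p(\Ff)=1$. Onofrei proved that $\Ff$ is saturated if the associated diagram of groups has a faithful completion whose chamber system satisfies two connectivity conditions. We show that for $p\ge 11$ all three hypotheses can be deleted. Moreover, every faithful completion is then finite and satisfies both conditions. When $O_p(\Ff)$ is arbitrary, saturation can fail, and it is decided by a single constrained subsystem.

At every prime, we prove that $\Ff$ is saturated if the rank two residues are generalized polygons and the diagram is spherical. We apply this to classical parabolic families.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the question of when saturation passes from a collection of fusion subsystems to the system they generate.

Broto, Levi and Oliver \cite[Theorem 4.2]{BLO} gave a sufficient condition for trees of finite groups, which Semeraro \cite{Se} extended to trees of fusion systems. Onofrei \cite{On} replaced trees by chamber systems. A parabolic family in her sense consists of saturated constrained subsystems $\Ff_i$, $i\in I$, of a fusion system $\Ff$ over a finite $p$-group $S$. They generate $\Ff$, each contains $N_\Ff(S)$ and has one class of essential subgroups, and any two generate a saturated constrained system. The models of these systems form a diagram of finite groups $B\le G_i\le G_{ij}$. Suppose that $O_p(\Ff)=1$, that the diagram has a faithful completion $G$, and that the chamber system $\Cc=\Cc(G;B,G_i,i\in I)$ has the following properties.
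\begin{itemize}
\item[(a).] $\Cc^P$ is connected for each finite $p$-subgroup $P$ of $G$.
\item[(b).] $(\Cc^P/C_G(P))^R$ is connected for each $\Ff$-centric $P\le S$ and each $p$-subgroup $R$ of $\Aut_G(P)$.
\end{itemize}
Under these assumptions, \cite[Theorem 5.8]{On} says that $\Ff=\Ff_S(G)$ and that $\Ff$ is saturated. The assumptions are global: they concern a group which may be infinite, or may not exist.

Our main result, Theorem \ref{main}, removes them: \emph{for $p\ge11$, every fusion system with a parabolic family and with $O_p(\Ff)=1$ is saturated.} If a faithful completion is given, then it is finite, it realizes $\Ff$, and (a) and (b) follow. Nothing is assumed about the composition factors of the $G_i$ or about the position of the essential subgroups in $S$. Nor is $\Ff$ assumed to lie in a saturated system. The closest result of this kind that we know is due to van Beek \cite{vB}. He works in rank two, inside a saturated system, with two essential subgroups invariant under the automizer of $S$. Under a side condition on their automizers, he classifies the subsystem generated by their normalizers when its $p$-core is trivial, and finds that it is saturated.

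The condition $O_p(\Ff)=1$ cannot simply be omitted (Example \ref{example}). Theorem \ref{reduction} describes the general case for $p\ge 11$. There is a subset $J$ of $I$, defined in terms of the groups $G_i$, such that the $\Ff_j$ with $j\in J$ generate a constrained system, and $\Ff$ is saturated if and only if that system is.

The saturation argument itself works at all primes. By Theorem \ref{spherical}, a diagram whose rank two residues are generalized polygons, and whose Coxeter group is finite, generates a saturated fusion system. The point is that Bruhat cells can be defined as bisets, without a group to contain them. As a consequence, every classical parabolic family at a prime $p\ge5$ generates a saturated system (Proposition \ref{classical}). We do not know whether Theorem \ref{main} holds for arbitrary parabolic families when $p\le7$.

Several of our tools have earlier sources. The biset criterion for saturation is due to Puig \cite{Pu} and to Ragnarsson and Stancu \cite{RS}. The use of a torus to obtain a Bruhat decomposition from rank two data goes back to Niles \cite{Ni}. Critical pairs come from the amalgam method \cite{DGS}, and the idea of producing elements with small minimal polynomial from subgroups of class two appears in Glauberman's work on $K^\infty$ and $K_\infty$ \cite{Gl}. The classification of finite simple groups enters through Section 4 only; Theorem \ref{spherical} and Proposition \ref{classical} do not depend on it.

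\subsection*{Outline of the paper}
Section 2 fixes terminology, and Section 3 constructs the bisets. Section 4 treats elements with small minimal polynomial. In Section 5 we study the components of Lie type of $G_{ij}/O_p(G_{ij})$, and in Section 6 we show that enough of them exist. The main theorems are proved in Section 7. Classical families are the subject of Section 8.

\section{Recollections on fusion systems and groups of Lie type}

We follow \cite{AKO} and \cite{On} for fusion systems, and \cite{Ro} for buildings. As in \cite{On}, essential subgroups are not required to be fully normalized.

\subsection*{Models and parabolic families}

A finite group $M$ has \emph{characteristic $p$} if $C_M(O_p(M))\le O_p(M)$. This property passes to overgroups of a Sylow $p$-subgroup. It implies that $M/O_p(M)$ is faithful on the Frattini quotient of $O_p(M)$. If $S$ is a Sylow $p$-subgroup of such an $M$, then $E\le S$ is essential in $\Ff_S(M)$ exactly when $N_M(E)/E$ has a strongly $p$-embedded subgroup, and in that case $O_p(M)\le E$.

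A fusion system over $S$, saturated or not, is \emph{constrained} if it has a normal subgroup $U$ with $C_S(U)\le U$. A saturated constrained system is realized by a finite group of characteristic $p$, its \emph{model}. The model is unique up to an isomorphism which is the identity on $S$, and a subgroup of $S$ is normal in the system if and only if it is normal in the model; see \cite[Theorem III.5.10]{AKO}.

\begin{defn}\label{family}
Let $\Ff$ be a fusion system over $S$ and put $\Bb=N_\Ff(S)$. A \emph{parabolic family} for $\Ff$ is a finite nonempty set $\{\Ff_i;\ i\in I\}$ of distinct subsystems over $S$ such that:
\begin{itemize}
\item[(i).] each $\Ff_i$ is saturated and constrained, contains $\Bb$, and has exactly one conjugacy class of essential subgroups;
\item[(ii).] $\Ff=\langle\Ff_i;\ i\in I\rangle$;
\item[(iii).] each $\Ff_{ij}=\langle\Ff_i,\Ff_j\rangle$ is saturated and constrained.
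\end{itemize}
\end{defn}

In \cite[Definition 5.1]{On} it is also required that the generating set be minimal and that $\Ff_i\cap\Ff_j=\Bb$. We use neither condition, so our results apply in particular to the families of \cite{On}.

\begin{num}\label{diagram}
Let $B$, $G_i$, $G_{ij}$ be models of $\Bb$, $\Ff_i$, $\Ff_{ij}$, with $G_{ii}=G_i$. We identify $B$ with the normalizer of $S$ in each of these groups. If $M$ is a model of a saturated constrained system between $\Ff_i$ and $\Ff$, with $N_M(S)=B$, then there is an embedding $G_i\to M$ which is the identity on $B$. Indeed, a result of Aschbacher recalled in \cite[Section 2]{On} gives an embedding which is the identity on $S$. Since $H^1(B/S,Z(S))=0$, its restriction to $B$ is conjugation by an element of $Z(S)$, and this can be undone. In this way we obtain the diagram $B\le G_i\le G_{ij}$ of \cite[Proposition 5.2]{On}. A \emph{faithful completion} is a group generated by compatible copies of the groups in the diagram.

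Suppose that $O_p(G_{ij})\le E\le S$, and that $g\in G_{ij}$ satisfies ${}^gE\le S$. As $\Ff_i$ and $\Ff_j$ generate $\Ff_S(G_{ij})$, and $C_{G_{ij}}(E)\le E$, we can write
\begin{equation}\label{factor}
g=g_n\cdots g_1,\qquad g_l\in G_i\cup G_j,\qquad {}^{g_l\cdots g_1}E\le S\quad(1\le l\le n).
\end{equation}
In particular $G_{ij}=\langle G_i,G_j\rangle$.
\end{num}

\begin{lem}\label{rankone}
Let $N\trianglelefteq G_i$, and suppose that $T=S\cap N$ is not normal in $G_i$. Then $N_{G_i}(T)=B$ and $G_i=NB$.
\end{lem}

\begin{proof}
The subgroup $T$ is strongly closed but not normal in $\Ff_i$. By the Alperin--Goldschmidt theorem, some essential subgroup does not contain $T$. There is only one class, so none does. If $N_{G_i}(T)\ne B$, the fusion system of $N_{G_i}(T)$ has an essential subgroup $E$, and $T\le E$. Then $N_{G_i}(E)$ normalizes $E\cap N=T$, so $E$ is essential in $\Ff_i$, a contradiction. The Frattini argument gives $G_i=NB$.
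\end{proof}

\subsection*{Groups of Lie type}

\begin{num}\label{lie}
Let $p\ge5$, and let $L$ be a central product of quasisimple groups of Lie type in characteristic $p$. Let $U$ be a Sylow $p$-subgroup of $L$ and $\Sigma$ the set of types of its building. For $A\subseteq\Sigma$ let $L_A\ge N_L(U)$ be the parabolic subgroup of type $A$. We need the following standard facts; see \cite[Sections 2.5, 2.6, 3.3]{GLS}.
\begin{itemize}
\item[(L1).] Each overgroup of $U$ in $L$ lies between $O^{p'}(L_A)$ and $L_A$ for a unique $A$.
\item[(L2).] For $\sigma\in\Sigma$, the group $O^{p'}(L_\sigma)/O_p(L_\sigma)$ is a central quotient of $SL_2(q)$ or $SU_3(q)$. The intersections of $N_L(U)$ with the groups $O^{p'}(L_\sigma)$ generate $N_L(U)$.
\item[(L3).] $U/\Phi(U)\cong\bigoplus_\sigma V_\sigma$, where $V_\sigma=U/\Phi(U)O_p(L_\sigma)$. The Borel subgroup of the group in (L2) spans a field in $\End(V_\sigma)$, over which $V_\sigma$ has dimension one.
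\item[(L4).] A $p$-element of $\Aut(L)$ which normalizes $U$ and centralizes $N_L(U)/U$ is induced by an element of $U$.
\end{itemize}
To reduce (L1) to the quasisimple case, take the normal closure in the overgroup of each factor of $U$. For (L4), note that diagonal and graph automorphisms have order prime to $p$. An automorphism which moves a component, or involves a field automorphism of nontrivial $p$-power order, does not centralize $N_L(U)/U$.
\end{num}

Throughout, $\zeta$ is a fixed generator of $\F_p^\times$ and $\Bbbk$ is an algebraic closure of $\F_p$.

\section{Generalized polygons and bisets}

In this section $p$ is arbitrary unless stated otherwise.

\subsection*{A criterion for saturation}
For an $(S,S)$-biset $X$, a subgroup $P\le S$ and a homomorphism $\vp:P\to S$, put
$$X(\vp)=\{x\in X\mid ux=x\vp(u)\text{ for all }u\in P\}.$$
Extensions of a left action are always understood to commute with the right action. The next lemma is a form of the criterion in \cite{Pu} and \cite{RS}; we include its short proof.

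\begin{lem}\label{criterion}
Let $\Ff$ be a fusion system over $S$, and let $X$ be a finite $(S,S)$-biset which is free on the right. Assume that:
\begin{itemize}
\item[(i).] $X(\vp)$ is empty unless $\vp$ is a morphism of $\Ff$;
\item[(ii).] $\Ff$ is generated by systems $\Ff_S(H)$, for groups $H\ge S$ to which the left action on $X$ extends;
\item[(iii).] $|X/S|$ is prime to $p$.
\end{itemize}
Then $\Ff$ is saturated.
\end{lem}

\begin{proof}
For $Q\le S$ let $\iota_Q$ be the inclusion, and let $n_Q$ be the integer $|X(\iota_Q)|/|C_S(Q)|$. If $h$ lies in one of the groups $H$, left multiplication by $h^{-1}$ is a bijection $X(\psi)\to X(\psi\circ c_h)$. Hence $|X(\vp)|=|X(\iota_Q)|$ for each $\Ff$-morphism $\vp$ with image $Q$. Fix $P\le S$. Counting the fixed points of $P$ on $X/S$ gives
$$|X/S|\equiv\frac1{|S|}\sum_{\vp\in\Hom_\Ff(P,S)}|X(\vp)|=\sum_Q|\Aut_\Ff(Q):\Aut_S(Q)|\,n_Q\pmod p,$$
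where $Q$ runs over the $\Ff$-conjugates of $P$ up to conjugacy in $S$. Choose $Q$ whose term is prime to $p$. Then $Q$ is fully automized.

Let $\vp:P'\to Q$ be an $\Ff$-isomorphism. For $u\in N_\vp$ choose $s\in N_S(Q)$ inducing $\vp c_u\vp^{-1}$ on $Q$. The rule $x\mapsto uxs^{-1}$ defines an action of $N_\vp$ on $X(\vp)/C_S(Q)$, a set of size $n_Q$. A fixed point gives $x\in X(\vp)$ with $N_\vp x\subseteq xS$. Thus $x\in X(\psi)$ for an extension $\psi:N_\vp\to S$ of $\vp$, and $\psi$ lies in $\Ff$ by (i). So each conjugacy class contains a fully automized receptive subgroup. This is equivalent to saturation \cite[Section I.2]{AKO}.
\end{proof}

\subsection*{Bruhat cells without a group}

\begin{defn}
A \emph{polygonal diagram} over a finite set $\Pi$ consists of finite groups $B_0<H_a$, for $a\in\Pi$, and $H_{ab}=H_{ba}=\langle H_a,H_b\rangle$, for $a\ne b$, such that:
\begin{itemize}
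\item[(i).] $S$ is a Sylow $p$-subgroup of each $H_a$, with normalizer $B_0$;
\item[(ii).] the coset chamber system $\Cc(H_{ab};B_0,H_a,H_b)$ is a generalized $m_{ab}$-gon.
\end{itemize}
We write $W=\langle s_a;\ a\in\Pi\rangle$ for the Coxeter group of the matrix $(m_{ab})$, and $\ell$ for its length function.
\end{defn}

\begin{num}\label{cells}
Let $X_a=H_a\smallsetminus B_0$, a $(B_0,B_0)$-biset which is free on both sides. By Sylow's theorem, $q_a=|X_a/B_0|$ is a positive multiple of $p$. For a reduced expression $w=s_{a_1}\cdots s_{a_n}$ put
$$X_w=X_{a_1}\times_{B_0}\cdots\times_{B_0}X_{a_n},\qquad q_w=|X_w/B_0|=q_{a_1}\cdots q_{a_n},$$
with $X_1=B_0$. Opposite chambers of a generalized $m$-gon are joined by exactly one gallery of each of the two alternating types of length $m$. So multiplication in $H_{ab}$ identifies both alternating products of $m_{ab}$ factors $X_a$, $X_b$ with the set of those $g\in H_{ab}$ for which $gB_0$ is opposite $B_0$. Any two reduced expressions for $w$ are related by braid moves. Hence the isomorphism type of $X_w$ depends only on $w$. Set $\Omega=\coprod_{w\in W}X_w$. For each $a\in\Pi$ we have
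\begin{equation}\label{induced}
\Omega\cong H_a\times_{B_0}\coprod_{\ell(s_aw)>\ell(w)}X_w,
\end{equation}
so the left action on $\Omega$ extends to $H_a$.

Suppose that $[x_1,\dots,x_n]\in X_w(\vp)$, where $\vp:P\to S$. By freeness there are homomorphisms $\iota_P=\vp_0,\vp_1,\dots,\vp_n=\vp$ from $P$ to $B_0$ with $\vp_{l-1}(u)x_l=x_l\vp_l(u)$. Their images lie in $S$, the only Sylow $p$-subgroup of $B_0$. Thus $\vp$ is a composite of morphisms of the systems $\Ff_S(H_{a_l})$.
\end{num}

\begin{thm}\label{spherical}
If the Coxeter group of a polygonal diagram over a nonempty set $\Pi$ is finite, then $\langle\Ff_S(H_a);\ a\in\Pi\rangle$ is saturated.
\end{thm}

\begin{proof}
Apply Lemma \ref{criterion} to $\Omega$. Conditions (i) and (ii) were checked in \ref{cells}. Also $|\Omega/S|=|B_0:S|\sum_wq_w\equiv|B_0:S|\pmod p$.
\end{proof}

\subsection*{Diagrams of Lie type}
Let $p\ge5$. A polygonal diagram is \emph{of Lie type} if the following holds for all $a\ne b$. The group $S$ is Sylow in $H_{ab}$, with normalizer $B_0$; the quotient $O^{p'}(H_{ab})/O_p(H_{ab})$ is a group $L$ as in \ref{lie} with $\Sigma=\{a,b\}$; and $H_a$, $H_b$ give its parabolic subgroups $L_a$, $L_b$.

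\begin{lem}\label{finite}
For a polygonal diagram of Lie type, with $p\ge5$ and $|\Pi|\ge2$, each biset $X_w$ is transitive and $W$ is finite.
\end{lem}

\begin{proof}
{\it Step 1}: Let $a\ne b$, and let $A\le B_0$ have $p$-power index. If $A$ is transitive on $X_a/B_0$ and on $X_b/B_0$, then it is transitive on $X_v/B_0$ for all $v\in\langle s_a,s_b\rangle$.

As $q_a$ and $q_b$ are powers of $p$, the normal Sylow subgroup $A\cap S$ of $A$ is transitive on both sets. So its image $V$ in $U/\Phi(U)=V_a\oplus V_b$ projects onto both summands. Since $B_0=SA$, the subspace $V$ is $B_0$-invariant. Some element of $N_L(U)$ acts on $V_a$ and $V_b$ by different scalars in $\F_p$. If $m_{ab}=2$, a diagonal element of one factor gives the scalars $\zeta^2,1$ or $\zeta,1$. If $m_{ab}>2$, the coroot of a longest simple root gives $\zeta^2,\zeta^{-1}$. Hence $V=V_a\oplus V_b$, and $A\cap S$ maps onto $U$. The group $U$ is transitive on the chambers at any given Weyl distance from the chamber it fixes.

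{\it Step 2}: We prove transitivity by induction on $\ell(w)$, the case $\ell(w)\le1$ being clear. Let $a,b$ be the last two letters of a reduced expression for $w$. Write $w=w'v$, where $v\in\langle s_a,s_b\rangle$ and $w'$ is shortest in $w\langle s_a,s_b\rangle$. Then $\ell(w')\le\ell(w)-2$. By induction, $B_0\backslash X_{w'}\cong A\backslash B_0$ as right $B_0$-sets, for a subgroup $A$ of index $q_{w'}$. For $v'\in\langle s_a,s_b\rangle$, the two-sided orbits on $X_{w'v'}\cong X_{w'}\times_{B_0}X_{v'}$ correspond to the $A$-orbits on $X_{v'}/B_0$. By induction there is only one when $v'=s_a$ or $s_b$. By Step 1 the same is true when $v'=v$.

Finally $p^{\ell(w)}\le q_w\le|B_0|$ for all $w$, so $W$ is finite.
\end{proof}

\begin{lem}\label{completion}
In the situation of Lemma \ref{finite}, let $G_0$ be a faithful completion of the diagram. Then multiplication $\Omega\to G_0$ is a bijection.
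\end{lem}

\begin{proof}
This is the usual argument for the Bruhat decomposition. The image $C(w)$ of $X_w$ is a single double coset of $B_0$, and $X_aC(w)\subseteq C(w)\cup C(s_aw)$. Thus the $C(w)$ cover $G_0$.

Suppose that $C(w)=C(w')$, with $\ell(w)\le\ell(w')$. We show by induction on $\ell(w)$ that $w=w'$. If $w=1$, this holds because $|C(w')|>|B_0|$ for $w'\ne1$. Otherwise write $w=s_aw_1$ with $\ell(w_1)<\ell(w)$. Then $C(w_1)\subseteq X_aC(w')\subseteq C(w')\cup C(s_aw')$, and induction forces $w_1=s_aw'$.

With $w=s_aw_1$ as before, let $xy=x'y'$, where $x,x'\in X_a$ and $y,y'\in C(w_1)$. Since $y\notin C(w)$, we have $x^{-1}x'\in B_0$. Injectivity on $X_w$ follows by induction.
\end{proof}

\section{Elements with small minimal polynomial}

In Sections 4 to 7 we assume that $p\ge11$, except in Example \ref{example}. An element $g$ is \emph{small} on a module in characteristic $p$ if $(g-1)^5$ acts as zero. It is \emph{quadratic} if $(g-1)^2$ does. Much finer results on minimal polynomials are available for particular classes of quasisimple groups \cite{Za,KZ,TZ}. We need one statement covering all of them.

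\begin{num}\label{HH}
Let $X\le GL(V)$ be finite, with $V$ a finite dimensional $\Bbbk$-space, and let $1\ne g\in X$ be small. Then $g$ has order $p$. By Theorem B of Hall and Higman \cite{HH}, an element of order $p$ in a $p$-solvable subgroup of $GL(V)$ with trivial $p$-core has minimal polynomial of degree at least $p-1$. So $g$ centralizes every $p'$-subgroup of $X$ which it normalizes. Also, if $g$ normalizes $Y\le X$, then it normalizes each component of $Y$. Otherwise the $\langle g\rangle$-conjugates of a noncentral $2$-element of that component would generate a $2$-group not centralized by $g$.
\end{num}

\begin{lem}\label{cyclic}
Let $L\le GL(V)$ be finite, quasisimple and irreducible, with cyclic Sylow $p$-subgroups. If $L$ contains a small element $g\ne1$, then $L/Z(L)\cong PSL_2(p)$.
\end{lem}

\begin{proof}
Let $P$ be a Sylow $p$-subgroup containing $g$, and write $N=N_L(P)=P\rtimes H$. Cyclic Sylow subgroups of simple groups are trivial intersection subgroups \cite{Bl}. As $Z(L)$ is a $p'$-group, $P$ is one too. On $\End(V)$ we have $(g-1)^9=0$, so the sum of the elements of $\langle g\rangle$ acts as zero. Since $\langle g\rangle$ acts freely on the nontrivial cosets of $N$, the transfer from $N$ to $L$ fixes each element of $\End_N(V)$. Therefore $\End_N(V)=\End_L(V)=\Bbbk$.

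Choose a generator $y$ of the augmentation ideal of $\Bbbk P$ which is an eigenvector for $H$. Its eigenvalues lie in $\F_p$, so $y^{p-1}$ is a nilpotent central element of $\Bbbk N$. It must vanish on $V$, and hence $|P|=p$.

The indecomposable $\Bbbk N$-modules have the form $Z\otimes Y_d$, where $Z$ is a simple $\Bbbk H$-module and $Y_d=\Bbbk P/(y^d)$; see \cite[Sections 5, 6]{Al}. On such a module all Jordan blocks of $g$ have size $d$. The restriction of $V$ is of this form, with $2\le d\le5$. So $\End(Y_d)$ is a $\Bbbk N$-summand of $\End(V)$. Its Jordan blocks have sizes $1,3,\dots,2d-1$, each occurring once, so it has an indecomposable summand of dimension $3$ on which $g\ne1$. The restriction of $\End(V)$ to $N$ has no projective summand. By the Green correspondence, the indecomposable $\Bbbk L$-summands of $\End(V)$ stay indecomposable over $N$. One of them is therefore nontrivial of dimension $3$.

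By Feit's theorem \cite{Fe}, a quasisimple group with nontrivial cyclic Sylow $p$-subgroups and a faithful indecomposable $\Bbbk$-module of dimension less than $2(p-1)/3$ has central quotient $PSL_2(p)$.
\end{proof}

\begin{prop}\label{small}
Let $X$ and $g$ be as in \ref{HH}. If $g$ normalizes, but does not centralize, a quasisimple subgroup $L$ of $X$, then $L$ is of Lie type in characteristic $p$.
\end{prop}

\begin{proof}
Take a counterexample for which $\ov L=L/Z(L)$ has least order. We may replace $V$ by a composition factor for $L\langle g\rangle$ on which $L$ acts nontrivially, and the groups by their images. As $g$ has no Jordan block of size $p$, Clifford theory shows that $L$ is irreducible. Thus $Z(L)$ is a $p'$-group, and $g\in L$ if $g$ induces an inner automorphism. By \ref{HH} and minimality:
\begin{itemize}
\item[$(*)$] $g$ centralizes each $g$-invariant $p'$-subgroup of $\ov L$. If $Y$ is a proper $g$-invariant subgroup of $\ov L$, then $g$ centralizes each component of $Y$ which is not of Lie type in characteristic $p$.
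\end{itemize}
By Lemma \ref{cyclic}, if $g$ is inner then the Sylow $p$-subgroups of $\ov L$ are not cyclic. This disposes of the Tits group. We go through the remaining simple groups.

{\it Case 1}: $\ov L=A_n$. Here $n\ge2p$. If $g$ is a $p$-cycle, the alternating group on its support contradicts $(*)$. Otherwise choose $p$ disjoint transpositions, permuted cyclically by $g$, which match two of its cycles. Their even products form a $2$-group contradicting $(*)$.

{\it Case 2}: $\ov L$ is sporadic. By \cite{At}, either $\ov L=J_4$ and $p=11$, or $\ov L$ is the Monster and $p\in\{11,13\}$. In these groups every element of order $p$ commutes with an involution. The centralizer of an involution either has characteristic $2$ or is the double cover of the Baby Monster. Both possibilities contradict $(*)$.

{\it Case 3}: $\ov L$ is of Lie type in characteristic $r\ne p$. The normalizer in $\Aut(\ov L)$ of a nontrivial $r$-subgroup of $\ov L$ normalizes a proper parabolic subgroup, and no nontrivial $r'$-automorphism centralizes the unipotent radical of the latter \cite[3.1.3, 3.1.4]{GLS}. By $(*)$, then, $g$ normalizes no nontrivial $r$-subgroup. In particular it is not conjugate to a field automorphism. By \cite[4.9.1]{GLS} it acts as an element of $\mathbf G^F$, where $\mathbf G$ is the adjoint algebraic group and $\ov L=O^{r'}(\mathbf G^F)$.

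Let $e\in\mathbf G^F$ have order $p$ and commute with $g$. If $e$ is not regular, $Y=O^{r'}(C_{\ov L}(e))$ is a nontrivial central product of groups of Lie type in characteristic $r$ \cite[4.2.2]{GLS}. Either $Y$ is a solvable $\{2,3,5\}$-group, or it has a component, which has order divisible by $r$ and is not of Lie type in characteristic $p$. In both cases $(*)$ makes $g$ centralize a nontrivial $r$-subgroup. Hence all such $e$, including $g$, are regular.

Suppose that $p$ does not divide the order of the fundamental group of $\mathbf G$. Then $g\in\ov L$, so $g$ lies in a subgroup $E\cong C_p\times C_p$ of $\ov L$. Moreover $E$ lies in the maximal torus $C_{\mathbf G}(g)^\circ$. Any root has nontrivial kernel on $E$, contrary to regularity.

So $\ov L$ is $PSL_n(q)$ or $PSU_n(q)$ with $p\mid n$, and $L$ is a quotient of $SL_n^\pm(q)$. Lift $g$ to a $p$-element $\tilde g\in GL_n^\pm(q)$. The module $V$ extends to $SL^\pm_n(q)\langle\tilde g\rangle$. On it $\tilde g$ acts as $g$, since the two are unipotent and differ by a scalar. By \cite[Corollary 1.4]{TZ}, a semisimple element of order $p$ modulo the centre of such a group has minimal polynomial of degree at least $p-2$ in every irreducible cross characteristic representation of dimension greater than one. This is the final contradiction.
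\end{proof}

\section{Components of the rank two groups}

From now on $\Ff$ has a parabolic family, with the diagram of \ref{diagram}.

\begin{ntn}
Let $M=G_{ij}$, where $i=j$ is allowed, and let $\ov M=M/O_p(M)$. A \emph{Lie factor} of $M$ is the preimage $N$ of the product of one conjugacy class of components of $\ov M$ of Lie type in characteristic $p$. Given $N$, put $T=S\cap N$. The group $M$ acts on the building of $\ov N$, permuting its set $\Sigma$ of types. Let $c$ be the chamber fixed by $T$, and let $N_A$ be the preimage of the parabolic subgroup of type $A$ at $c$. For $k\in\{i,j\}$, (L1) gives a $B$-invariant set $A_k\subseteq\Sigma$ with
$$O^{p'}(N_{A_k})\le G_k\cap N\le N_{A_k}.$$
Note that $A_k=\emptyset$ if and only if $T\trianglelefteq G_k$, that is, if and only if $T\le O_p(G_k)$.
\end{ntn}

\begin{lem}\label{factors}
For each Lie factor $N$ of $M$ the following hold.
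\begin{itemize}
\item[(i).] $\Sigma=A_i\cup A_j$.
\item[(ii).] $\ov S=\ov T\times C_{\ov S}(\ov N)$. In particular $O^{p'}(M)$ acts trivially on $\Sigma$.
\item[(iii).] If $A_k\ne\emptyset$, then $G_k=N_{A_k}B$ and $B$ is transitive on $A_k$. Moreover $\Ff_k$ is generated by $\Bb$ and the fusion systems of the groups $P_\sigma=O^{p'}(N_\sigma)S$, $\sigma\in A_k$.
\end{itemize}
\end{lem}

\begin{proof}
(i). Let $d$ be a chamber opposite $c$, and let $E$ be its stabilizer in $S$. Then $O_p(M)\le E$, and $S=TE$ because $T$ is transitive on the chambers opposite $c$. Choose $g\in N$ with $gd=c$. The stabilizer of $c$ in $NS$ is $N_N(T)S$, so by Sylow's theorem we may arrange that ${}^gE\le S$. Factor $g$ as in \eqref{factor}. Each of the conjugates $E'\le S$ of $E$ occurring there satisfies $E'N=SN$, by comparing orders. So each $g_l$ lies in $N_{G_k}(SN)$ for some $k\in\{i,j\}$. By the Frattini argument this group is $(G_k\cap N)B$, which stabilizes the residue of type $A_i\cup A_j$ containing $c$. That residue therefore contains $d$, and its type is $\Sigma$.

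(ii). If $A_k\ne\emptyset$, Lemma \ref{rankone} gives $N_{G_k}(T)=B$. By (i) and (L2) we obtain $N_N(T)\le B$. Hence $[S,N_N(T)]\le S\cap N=T$, and (L4) applies.

(iii). Lemma \ref{rankone} and the inclusion $N_N(T)\le B$ give $G_k=N_{A_k}B$. Let $\sigma\in A_k$ and $Q_\sigma=O_p(P_\sigma)$. By (ii), $P_\sigma=O^{p'}(N_\sigma)Q_\sigma$, and $P_\sigma/Q_\sigma$ is the rank one group of (L2). The group $N_{G_k}(Q_\sigma)$ normalizes $Q_\sigma\cap N=O_p(N_\sigma)$, and hence $P_\sigma$. So it equals $P_\sigma N_B(Q_\sigma)$, and $Q_\sigma$ is essential in $\Ff_k$. The groups $Q_\sigma$, $\sigma\in A_k$, are thus conjugate in $G_k$. Being normal in $S$, they are conjugate in $B$. The last assertion is the Alperin--Goldschmidt theorem.
\end{proof}

\begin{lem}\label{detect}
If some $g\in S\smallsetminus O_p(G_i)$ is small on a faithful $\F_p\ov M$-module, then $M$ has a Lie factor with $A_i\ne\emptyset$.
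\end{lem}

\begin{proof}
By Lemma \ref{factors}(ii) we have $\ov g=g_1g_2$, where $g_1$ lies in the product of the groups $\ov T$ over all Lie factors, and $g_2\in\ov S$ centralizes all the groups $\ov N$. By \ref{HH} and Proposition \ref{small}, $\ov g$ centralizes $F(\ov M)$ and the remaining components. So does $g_1$. Hence $g_2$ centralizes $F^*(\ov M)$, and so lies in the $p'$-group $F(\ov M)$. Thus $g_2=1$, and some $T$ is not contained in $O_p(G_i)$.
\end{proof}

\begin{num}\label{indices}
Call $i$ a \emph{Lie index} if $G_i$ has a Lie factor. For such an $i$, let $P_a$, $a\in\Pi_i$, be the subgroups $P$ of $G_i$ minimal subject to $S<P=O^{p'}(P)$. Put
$$Q_a=O_p(P_a),\qquad V_a=S/\Phi(S)Q_a.$$
Suppose that $A_i\ne\emptyset$ for a Lie factor $N$ of some $G_{ij}$. Then $O^{p'}(G_i)=O^{p'}(N_{A_i})S$ by Lemma \ref{factors}. So $i$ is a Lie index, and by (L1) the $P_a$ are the groups $P_\sigma$, $\sigma\in A_i$. We identify $\Pi_i$ with $A_i$. For any Lie index this applies with $j=i$, by Lemma \ref{factors}(i). In particular $B$ is transitive on $\Pi_i$, and $G_i$ is generated by $B$ and the $P_a$.

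For every $k\in I$ put $R_k=O^p(O^{p'}(G_k))$ and $T_k=S\cap R_k$. Then $G_k=R_kB$, and $R_k\ne1$. If $i$ is a Lie index, $T_i$ is not normal in $G_i$, so $N_{G_i}(T_i)=B$.

Call $i$ \emph{tame} if for every $j\in I$ the group $G_{ij}$ has a Lie factor $N$ with $A_i\ne\emptyset$. This factor is unique, since it contains the nonsolvable group $R_i$. An index $j\ne i$ is a \emph{neighbour} of the tame index $i$ if $A_j\ne\emptyset$ for the same factor.
\end{num}

\begin{lem}\label{pairs}
Let $i$ be tame and let $j\ne i$.
\begin{itemize}
\item[(i).] If $j$ is a neighbour of $i$, then $A_i\cap A_j=\emptyset$, and each element of $A_i$ is joined to an element of $A_j$ in the Coxeter diagram of $\ov N$.
\item[(ii).] Otherwise $R_j\trianglelefteq G_{ij}$, the group $G_i$ normalizes $T_j$, and $G_j$ normalizes $T_i$.
\end{itemize}
\end{lem}

\begin{proof}
(i). The orbits $A_i$ and $A_j$ are distinct, as $G_i\ne G_j$. Since $M=NB$, the group $B$ is transitive on the connected components of the diagram. So each of them meets both orbits, and some edge joins $A_i$ to $A_j$. Now use transitivity on $A_i$.

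(ii). Here $A_i=\Sigma$. Thus $G_i=NB$, $M=NG_j$ and $R_i=O^p(N)\trianglelefteq M$. The group $G_j$ normalizes $T$, and hence $T_i=T\cap R_i$. It also normalizes $\ov TC_{\ov M}(\ov N)$, which contains $\ov S$. Therefore $\ov R_j$ centralizes $\ov N$. It follows that $R_jO_p(M)$ is normal in $M$, and so is $R_j=O^p(R_jO_p(M))$. Finally $[N,T_j]\le O_p(M)\cap R_j\le T_j$.
\end{proof}

\section{Eigenvalues and critical pairs}

\subsection*{Good indices}
Let a $p'$-element $t$ act on a $p$-group $X$. We say that $t$ has \emph{height at most $h$} on $X$ if its eigenvalues on all $t$-invariant elementary abelian sections of $X$ lie in $\{\zeta^m\mid -h\le m\le h\}$. It is enough to test this on the factors of one invariant series.

\begin{lem}\label{scalar}
Let $t\in B$ be a $p'$-element of height at most $2$ on $S$, and let $i$ be a Lie index. Then $t$ fixes each $a\in\Pi_i$, and acts on $V_a$ as a scalar $\zeta^{m_a}$ with $|m_a|\le2$.
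\end{lem}

\begin{proof}
By Lemma \ref{factors}(ii) and (L3), $\bigoplus_{a\in\Pi_i}V_a$ is a $t$-invariant quotient of $S$. Over $\Bbbk$ it is a direct sum of lines, indexed by $a$ and by the embeddings in $\Bbbk$ of the field in (L3). These lines are permuted by $t$. A cycle of length $n>1$ would contribute a full coset of the $n$th roots of unity to the eigenvalues. As $p-1\ge10$, five consecutive powers of $\zeta$ contain no such coset. So $t$ fixes each $a$ and acts on $V_a$ as an element of that field. This element lies in $\F_p$, by the assumption on eigenvalues.
\end{proof}

\begin{defn}\label{good}
A Lie index $i$ is \emph{good} if there is a $p'$-element $t\in B$, of height at most $2$ on $S$, with $m_a\ne0$ for some $a\in\Pi_i$. Let $K$ be the set of good indices, and let $J=I\smallsetminus K$.
\end{defn}

\begin{prop}\label{spread}
A good index is tame, and its neighbours are good.
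\end{prop}

\begin{proof}
Let $i$, $t$ and $a$ be as in Definition \ref{good}.

{\it Step 1}: $i$ is tame.

Let $R$ be a minimal $t$-invariant subgroup of $S$ with nontrivial image in $V_a$. By Maschke's theorem $R/\Phi(R)$ is irreducible for $t$, so it embeds in $V_a$ and has order $p$. Thus $R=\langle g\rangle$, and $g\notin O_p(G_i)$. Choose a generator $y$ of the augmentation ideal of $\F_pR$ with $tyt^{-1}=\zeta^{m_a}y$. Let $j\in I$, and let $V$ be the Frattini quotient of $O_p(G_{ij})$. Then $y$ maps the $\zeta^m$-eigenspace of $t$ on $V$ into the $\zeta^{m+m_a}$-eigenspace. Since $1\le|m_a|\le2$, and $\zeta^{\pm3}$, $\zeta^{\pm4}$ are not eigenvalues, we get $y^5V=0$. So $g$ is small on $V$, and Lemma \ref{detect} applies.

{\it Step 2}: each neighbour $j$ of $i$ is good.

By Lemma \ref{pairs}(i), $a$ is joined to some $b\in\Pi_j$. We may assume that $m_b=0$. The quotient $L$ of $\langle P_a,P_b\rangle$ by its $p$-core is quasisimple of rank two. The image of $S$ is transitive on the chambers opposite the chamber it fixes, so by coprime action $t$ fixes one of them. With respect to the resulting apartment, $t$ induces a product of diagonal, field and graph automorphisms of $L$. By Lemma \ref{scalar} it induces the diagonal automorphism taking the values $\zeta^{m_a}$ and $1$ on the simple roots $\alpha$ and $\beta$ which belong to $a$ and $b$.

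Let $n\in P_a$ represent the reflection $s_\alpha$, and put $t'=n^{-1}tn$. Then $t'$ fixes the chambers of the apartment, so it normalizes $S$ and lies in $B$. It has the same eigenvalues as $t$ on $Q_a$, and the inverse eigenvalues on $S/Q_a$. So it has height at most $2$ on $S$. We have $s_\alpha\beta=\beta+e\alpha$ with $1\le e\le3$. Hence $t'$ acts on $V_b$ as $\zeta^{em_a}$, which is not $1$ since $0<|em_a|\le6<p-1$.
\end{proof}

\subsection*{The remaining indices}
For a Lie index $i$ and $a\in\Pi_i$, identify $P_a/Q_a$ with a central quotient of $SL_2(q)$ or $SU_3(q)$, so that $S/Q_a$ is upper unitriangular. Choose a $p'$-element $t_a\in N_{P_a}(S)$ mapping to $\mathrm{diag}(\zeta,\zeta^{-1})$ or $\mathrm{diag}(\zeta,1,\zeta^{-1})$, respectively. Its eigenvalues on $S/Q_a$ lie in $\{\zeta,\zeta^2\}$, and it acts on $Z(S/Q_a)$ as $\zeta^2$.

\begin{lem}\label{sl2}
Let $V$ be a finite $\F_p[P_a/Q_a]$-module and let $1\ne g\in S/Q_a$, with $(g-1)^3V=0$. Suppose that $t_a$ does not have height at most $1$ on $V$. Then $g\in Z(S/Q_a)$, and there is $x\in V$ with $t_ax=\zeta^{-2}x$ and $(g-1)^2x\ne0$.
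\end{lem}

\begin{proof}
The simple $\F_pSL_2(p)$-modules are the symmetric powers of degree $d\le p-1$ of the natural module. On each, a nontrivial unipotent element has one Jordan block, and $\mathrm{diag}(\zeta,\zeta^{-1})$ has eigenvalues $\zeta^d,\zeta^{d-2},\dots,\zeta^{-d}$.

For $1\ne z\in Z(S/Q_a)$ there is a homomorphism $SL_2(p)\to P_a/Q_a$ taking the standard upper unipotent element to $z$, and $\mathrm{diag}(\zeta,\zeta^{-1})$ to the image of $t_a$. By hypothesis, some composition factor of $V$ for this group has $d\ge2$. In particular $\zeta^2$ or $\zeta^3$ is an eigenvalue of $t_a$. If $g$ is central, take $z=g$. Then $d=2$, and we lift the lowest weight vector of the factor to an eigenvector $x$.

If $g$ is not central, it is a regular unipotent element of $SU_3(q)$. Such elements are all conjugate under $GU_3(q)$. So the symmetric square representation gives a homomorphism $SL_2(p)\to P_a/Q_a$ taking a unipotent element to $g$, and $\mathrm{diag}(\zeta,\zeta^{-1})$ to a conjugate of the image of $t_a^2$. The eigenvalues of $t_a^2$ then lie in $\{1,\zeta^{\pm2}\}$. This set contains neither $\zeta^4$ nor $\zeta^6$, a contradiction.
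\end{proof}

\begin{num}\label{critical}
Let $Y$ have characteristic $p$, and let $Q=O_p(Y)$. By Thompson's theorem \cite[Theorem 5.3.11]{Go}, $Q$ has a \emph{critical subgroup}. This is a characteristic subgroup $D$ such that $D/Z(D)$ is elementary abelian, $[Q,D]\le Z(D)=C_Q(D)$, and no nontrivial $p'$-automorphism of $Q$ centralizes $D$. Write $\gr D$ for the direct sum of the factors of a $Y$-chief series of $D$. Then $Y/Q$ is faithful on $\gr D$, and in particular $C_Y(D)\le D$.
\end{num}

\begin{prop}\label{core}
Suppose that $J\ne\emptyset$, and let $U$ be the largest subgroup of $S$ which is normal in $G_j$ for all $j\in J$. Then $C_S(U)\le U$.
\end{prop}

\begin{proof}
Let $\Yy$ consist of the groups $P_a$, $a\in\Pi_j$, for the Lie indices $j\in J$, and of the groups $G_j$ for the other $j\in J$. Fix a critical subgroup $D_Y$ of $O_p(Y)$ for each $Y\in\Yy$. If $Y=G_j$ is of the second kind, Lemma \ref{detect} shows that no $p$-element of $Y\smallsetminus O_p(Y)$ is small on $\gr D_Y$.

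{\it Step 1}: if $Y=P_a\in\Yy$, then $t_a$ does not have height at most $1$ on $D_Y$.

Suppose that it does. Let $D_Y=D_0>\dots>D_n=1$ be a $Y$-chief series, and put $C_m=C_{Q_a}(D_0/D_m)$. Then $C_0=Q_a$ and $C_n=Z(D_0)$. As $Q_a$ centralizes the chief factors, commutation gives $t_a$-equivariant embeddings
$$C_m/C_{m+1}\longrightarrow\Hom\bigl(D_0/\Phi(D_0),\,D_m/D_{m+1}\bigr).$$
So $t_a$ has height at most $2$ on $Q_a$, and hence on $S$. It acts nontrivially on $V_a$. This makes an element of $J$ good, a contradiction.

Together with Lemma \ref{sl2}, this shows that for every $Y\in\Yy$:
\begin{equation}\label{noquad}
\text{no $p$-element of $Y\smallsetminus O_p(Y)$ is quadratic on $\gr D_Y$.}
\end{equation}

Let $\Gamma$ be the free product of the members of $\Yy$, amalgamated over $S$. Consider the connected graph whose vertices are the left cosets in $\Gamma$ of these groups, two being adjacent if they contain a common coset of $S$. For a vertex $v$ let $\Gamma_v$ be its stabilizer, $Q_v=O_p(\Gamma_v)$, and $D_v$ the corresponding conjugate of a group $D_Y$. Stabilizers of adjacent vertices $v,v'$ share a Sylow $p$-subgroup, so $Q_{v'}\le\Gamma_v$.

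{\it Step 2}: $D_w\le Q_v$ for all vertices $v$ and $w$.

If not, choose a counterexample at least distance, and write $D=D_v$ and $E=D_w$. By minimality $E\le\Gamma_v$ and $D\le\Gamma_w$. After conjugating, we may assume that $\Gamma_v\in\Yy$ and $E\le S$. Since $[D,E]\le E$ and $E$ has class at most two, $[D,E,E,E]=1$. Fix $g_0\in E\smallsetminus Q_v$. It is small on $\gr D$, so $\Gamma_v=P_a$ for some $a$. By Step 1 and Lemma \ref{sl2}, the image of $E$ lies in $Z(S/Q_a)$.

The abelian group $Z(D)$ is normalized by $E$, so its elements are quadratic on $\gr E$. By \eqref{noquad}, $Z(D)\le Q_w$. On the other hand
\begin{equation}\label{qw}
[Q_w,E,E]\le[Z(E),E]=1.
\end{equation}
So $g_0$ is quadratic on the chief factors in $Z(D)$, and by Lemma \ref{sl2} the element $t_a$ has height at most $1$ on $Z(D)$. By Step 1 this fails on $V=D/Z(D)$. Lemma \ref{sl2} provides $x\in D$ whose image $\ov x\in V$ satisfies $t_a\ov x=\zeta^{-2}\ov x$ and $(g_0-1)^2\ov x\ne0$. By \eqref{qw}, $x\notin Q_w$.

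Commutation defines an alternating, $\F_p$-bilinear, $P_a$-equivariant map $f:V\times V\to[D,D]$, and $[D,D]\le Z(D)$. Let $g\in E$. On $V$ we can write $g=1+e+e^2/2$, where $e=\log g$ and $e^3=0$. As $g$ maps into $Z(S/Q_a)$, we have $t_aet_a^{-1}=\zeta^2e$. Thus $t_a$ multiplies $f(\ov x,e\ov x)$ by $\zeta^{-2}$. This is not an eigenvalue on $Z(D)$, so $f(\ov x,e\ov x)=0$. It follows that $f(g^s\ov x,g^se\ov x)=0$ for all $s\in\F_p$. The left side is a polynomial in $s$ of degree at most three, with linear coefficient $f(\ov x,e^2\ov x)$. So this coefficient vanishes too, and $f(\ov x,g\ov x)=0$.

We have shown that $x$ commutes with all its $E$-conjugates. Hence $[g,x,x]=1$ for all $g\in E$, and $x\in\Gamma_w\smallsetminus Q_w$ is quadratic on $\gr E$. This contradicts \eqref{noquad}.

{\it Step 3}: The intersection of all the $Q_v$ is the largest subgroup of $S$ normal in every $Y\in\Yy$. It is normalized by $B$, because $B$ permutes $\Yy$. So it equals $U$. By Step 2 it contains $D_Y$, and $C_S(U)\le C_Y(D_Y)\le U$.
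\end{proof}

\section{Saturation of fusion systems with parabolic families}

\begin{num}\label{unfold}
Let $\Pi$ be the disjoint union of the sets $\Pi_i$, $i\in K$, and let $B_0\ge S$ be the kernel of the action of $B$ on $\Pi$. All $i\in K$ are tame, by Proposition \ref{spread}. Applying Lemma \ref{factors}(ii) in the groups $G_{ik}$, we see that
\begin{equation}\label{kernel}
B\cap O^{p'}(G_k)\le B_0\quad\text{for all }k\in I.
\end{equation}
Put $H_a=P_aB_0$. For distinct $a\in\Pi_i$ and $b\in\Pi_j$, put $H_{ab}=\langle P_a,P_b\rangle B_0\le G_{ij}$. By \ref{indices} and Lemma \ref{pairs}(i), $a$ and $b$ are distinct types in the product $N$ of the Lie factors of $G_{ij}$ belonging to $i$ and $j$. Hence $\langle P_a,P_b\rangle=O^{p'}(N_{\{a,b\}})S$. By Lemma \ref{factors}(ii), its quotient by its $p$-core is a group of rank two as in \ref{lie}. By (L2) and \eqref{kernel}, the normalizer of $S$ in $H_a$ and in $H_{ab}$ is $B_0$. These groups therefore form a polygonal diagram of Lie type. Its Coxeter group is finite, by Lemma \ref{finite} or because $|\Pi|\le1$. Let $\Omega$ be the finite biset of \ref{cells}.
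\end{num}

We first allow $O_p(\Ff)$ to be arbitrary.

\begin{thm}\label{reduction}
Let $p\ge11$, and let $\Ff$ be a fusion system with a parabolic family. Let $J$ be as in Definition \ref{good}, and put $\Ff_J=\langle\Bb,\Ff_j;\ j\in J\rangle$. Then:
\begin{itemize}
\item[(i).] $\Ff_J$ is constrained;
\item[(ii).] $\Ff$ is saturated if and only if $\Ff_J$ is saturated;
\item[(iii).] if $J\ne\emptyset$, then $O_p(\Ff)\ne1$.
\end{itemize}
\end{thm}

\begin{proof}
Part (i) is Proposition \ref{core}, or is trivial if $J=\emptyset$. By Proposition \ref{spread}, Lemma \ref{pairs}(ii) applies to every pair $i\in K$, $j\in J$.

(ii). Let $T_K$ be the product of the $T_i$, $i\in K$. It is normal in $B$ and in each $G_j$, $j\in J$. If $i\in K$, an $\Ff_i$-morphism whose domain contains $T_K$ is induced by an element of $N_{G_i}(T_i)=B$. Hence $N_\Ff(T_K)=\Ff_J$. As $T_K\trianglelefteq S$, this system is saturated whenever $\Ff$ is.

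Conversely, suppose that $\Ff_J$ is saturated. By \ref{diagram} it has a model $G_J$ containing $B$ and the $G_j$, $j\in J$. Consider
$$Y=\Omega\times_{B_0}G_J,\qquad X=B\times_{B_0}Y.$$
By \eqref{induced}, the left action of $B_0$ on $Y$ extends to $H_a$ for each $a\in\Pi$. We claim that it also extends to $H_j=R_jB_0$ for each $j\in J$.

Let $a\in\Pi_i$. Since $R_j\trianglelefteq G_{ij}$, the product $H_aH_j$ is a subgroup of $G_{ij}$. Also $H_a\cap H_j\le N_{H_a}(T_i)=B_0$. Thus $X_a\times_{B_0}H_j\cong H_aH_j\smallsetminus H_j$, and the right side is an $(H_j,H_j)$-biset. So for any $(H_j,S)$-biset $Z$, the left action of $B_0$ on
$$X_a\times_{B_0}Z\cong(H_aH_j\smallsetminus H_j)\times_{H_j}Z$$
extends to $H_j$. Starting from $Z=G_J$ and using induction on $\ell(w)$, we obtain the claim for each $X_w\times_{B_0}G_J$, and hence for $Y$.

As a $(B_0,S)$-biset, $X$ is a union of copies of $Y$ with the left action twisted by elements of $B$. These elements permute the $H_a$ and normalize the $H_j$. So the left action on $X$ extends to each $H_a$ and each $H_j$, as well as to $B$. The fusion systems of these groups generate $\Ff$, by Lemma \ref{factors}(iii) and because $G_j=BH_j$. This is condition (ii) of Lemma \ref{criterion}. Condition (i) follows as in \ref{cells}, and
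$$|X/S|=|B:B_0|\,|\Omega/B_0|\,|G_J:S|$$
is prime to $p$. Therefore $\Ff$ is saturated.

(iii). Let $U$ be as in Proposition \ref{core}. Let $T_J$ be the product of the $T_j$, $j\in J$, and put $U_0=U\cap T_J$. Fix $j\in J$. Since $C_S(U)\le U$, a $p'$-element of $C_{G_j}(U)$ centralizes $O_p(G_j)/U$. It then centralizes $O_p(G_j)$, and so is trivial. Hence
$$1\ne[U,R_j]\le U\cap T_j\le U_0.$$
Thus $U_0$ is nontrivial and normal in $G_j=R_jB$.

Let $i\in K$, and let $U_1$ be the normal closure of $U_0$ in $G_i$. Then $U_1\le T_J$, because $G_i$ normalizes $T_J$. For each $j\in J$, the group $R_j$ normalizes $U_0$ and is normalized by $G_i$, so it normalizes $U_1$. So does $B$. By the maximality of $U$ we get $U_1\le U$, and $U_1=U_0$. Hence $U_0$ is normal in $G_k$ for all $k\in I$, and therefore in $\Ff$.
\end{proof}

We can now prove the main result.

\begin{thm}\label{main}
Let $p\ge11$, and let $\Ff$ be a fusion system over a finite $p$-group $S$, with a parabolic family and with $O_p(\Ff)=1$. Then $\Ff$ is saturated.

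Moreover, if $G$ is any faithful completion of the associated diagram, then $G$ is finite, $S$ is a Sylow $p$-subgroup of $G$, $\Ff=\Ff_S(G)$, and conditions {\rm(a)} and {\rm(b)} of the Introduction hold.
\end{thm}

\begin{proof}
By Theorem \ref{reduction}(iii), $J$ is empty. So $\Ff_J=\Bb$ is saturated, and $\Ff$ is saturated by Theorem \ref{reduction}(ii).

As $\Ff$ is not constrained, $|\Pi|\ge|I|\ge3$. The subgroup $G_0=\langle H_a;\ a\in\Pi\rangle$ is normalized by $B$, and $G=BG_0$. By Lemma \ref{completion} we may identify $G_0$ with $\Omega$. So $G$ is finite, $|G:S|$ is prime to $p$, and $\Ff_S(G)=\Ff$ by \ref{cells}.

Let $P$ be a $p$-subgroup of $G$. By Sylow's theorem it fixes a chamber of $\Cc$, which we may take to be $B$. If it also fixes $gB$, with $g\in G_0$, then $P\le S\cap{}^gS$. Write $g=x_1\cdots x_n$, with $[x_1,\dots,x_n]\in X_w$. By \ref{cells}, $P$ fixes each chamber $x_1\cdots x_lB$. This proves (a).

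Let $P$ and $R$ be as in (b). Then $Z(P)$ is a Sylow $p$-subgroup of $C_G(P)$, so the orbits of $C_G(P)$ on $\Cc^P$ have length prime to $p$. Choose a $p$-subgroup $\tilde R$ of $N_G(P)$ mapping onto $R$. Each $R$-invariant orbit contains a chamber fixed by $\tilde R$. So $(\Cc^P/C_G(P))^R$ is the image of $\Cc^{P\tilde R}$, which is connected by (a).
\end{proof}

The condition on $\Ff_J$ in Theorem \ref{reduction}(ii) is a real one.

\begin{exa}\label{example}
Let $p$ be odd. Choose a prime $r\equiv1\pmod p$ and an element $\omega\in\F_r^\times$ of order $p$. In $SL_3(r)$ let $x=\mathrm{diag}(1,\omega,\omega^{-1})$, and let $U_1,U_2,U_3$ be the root groups in positions $(1,2)$, $(2,3)$, $(3,1)$. Any two of them generate a group of order $r^3$ on which $x$ has no nontrivial fixed point. Take a faithful finite $\F_pSL_3(r)$-module $V$, and inside $V\rtimes SL_3(r)$ put
$$S=V\langle x\rangle,\qquad G_i=VU_i\langle x\rangle,\qquad G_{ij}=\langle G_i,G_j\rangle.$$
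Each $G_{ij}$ has characteristic $p$, has $S$ as a self-normalizing Sylow $p$-subgroup, and has $V$ as its only essential subgroup. So the systems $\Ff_S(G_i)$ form a parabolic family, in the sense of Definition \ref{family}, for the system $\Ff$ which they generate. But $\Aut_\Ff(V)\cong SL_3(r)$ has order divisible by $p^2$, while $V\trianglelefteq S$ and $|\Aut_S(V)|=p$. Hence $\Ff$ is not saturated.
\end{exa}

\section{An application: classical parabolic families}

Let $p$ again be arbitrary. Following \cite[Definition 7.4]{On}, call a parabolic family \emph{classical} if for all $i\ne j$ the group $G_{ij}/O_p(G_{ij})$ is a group of Lie type in characteristic $p$ of rank two, or a central product of two such groups of rank one, with the images of $G_i$ and $G_j$ as its minimal parabolic subgroups. The Weyl groups of these quotients define a Coxeter diagram on $I$.

In \cite[Proposition 7.5]{On} the system $\Ff$ is identified, and so seen to be saturated, when the diagram is spherical, $O_p(\Ff)=1$ and a faithful completion exists. For saturation the last two assumptions are never needed, and the first is automatic when $p\ge5$.

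\begin{prop}\label{classical}
Let $\Ff$ be a fusion system with a classical parabolic family.
\begin{itemize}
\item[(i).] If the diagram is spherical, then $\Ff$ is saturated.
\item[(ii).] If $p\ge5$, then the diagram is spherical, and so $\Ff$ is saturated.
\end{itemize}
\end{prop}

\begin{proof}
We may assume that $|I|\ge2$. The chamber system $\Cc(G_{ij};B,G_i,G_j)$ is the building of $G_{ij}/O_p(G_{ij})$. So $B\le G_i\le G_{ij}$ is a polygonal diagram over $I$, and it is of Lie type when $p\ge5$. Now apply Theorem \ref{spherical} and Lemma \ref{finite}.
\end{proof}

\end{document}
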